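\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\BB}{\mathrm{B}}
\newcommand{\Pu}{\mathrm{P}}
\newcommand{\VV}{\mathrm{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hc}{\widehat{c}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rank}{\operatorname{rank}}
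\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\defi}[1]{\textsf{#1}}

\title{Boij--S\"oderberg decompositions of free complexes without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eisenbud and Erman determined the cone of Betti tables of graded free complexes whose $i$th homology module has codimension at least $c_i$, provided that the sequence $c_i$ is nondecreasing. We prove a decomposition theorem that requires no monotonicity and that also records the multiplicities of the homology modules.

As a consequence, we determine the closure of the cone of Betti tables for every sequence whose finite terms are consecutive, and we decide when the cone is closed. We apply this to free monads, and we extend the upper bound of the Multiplicity Conjecture to homology modules of complexes. We also treat other graded rings, generalizing the description of Betti cones by Iyengar, Ma and Walker.
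\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
The Betti table of a graded module over a polynomial ring is a positive combination of Betti tables of pure resolutions \cite{BS1,EFW,ES,BS2}. Eisenbud and Erman extended this to free complexes with homology \cite[Theorem~3.1]{EE}. Their theorem describes the cone of Betti tables of complexes $\FF$ with $\codim\HH_i\FF\geq c_i$, for a \emph{nondecreasing} sequence $c$. They carried the result over to graded rings with an Ulrich sheaf, and Iyengar, Ma and Walker \cite{IMW} removed the need for that sheaf. Monotonicity, however, is a serious restriction. It excludes the natural conditions defining a monad, and it means that one homology module of positive rank hides everything known about the homology to its left. In this paper we remove it.

In Part I we extract inequalities from the Eisenbud--Erman pairing in situations where its output need not be generically exact.

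In Part II we use them to prove a decomposition theorem (\S\ref{sec:dec}--\ref{sec:proof}). We then construct enough complexes to show that it is optimal (\S\ref{sec:approx}--\ref{sec:cone}).

In Part III we pass to other graded rings (\S\ref{sec:rings}).

\subsection*{Decomposing without monotonicity}
Let $S=\kk[x_0,\dots,x_n]$, where $\kk$ is any field. A degree sequence $d=(d_t<\dots<d_{t+\ell})$ is said to \defi{start at $t$} and to have \defi{codimension $\ell$}. Its \defi{pure table} $\pi_d$ has the entry $\prod_{k\neq i}|d_k-d_i|^{-1}$ in homological degree (or \defi{column}) $i$ and internal degree $d_i$, for $t\le i\le t+\ell$, and zeros elsewhere. Our first result has no hypothesis on the homology.

\begin{thm}\label{thm:intervals}
The Betti table of any bounded minimal graded free complex $\FF$ over $S$ is a positive rational combination of pure tables, each of which occupies all of the columns
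\[
j,\ j+1,\ \dots,\ j+\codim\HH_j\FF
\]
for some $j$ with $\HH_j\FF\neq0$.
\end{thm}

By a \defi{codimension sequence} we mean any sequence $c=(c_i)_{i\in\ZZ}$ in $\{0,\dots,n+1,\infty\}$. A complex $\FF$ is \defi{compatible} with $c$ if $\codim\HH_i\FF\geq c_i$ for all $i$, where the zero module has codimension $\infty$. Let $\BB^c(S)$ be the rational cone spanned by the Betti tables of such complexes. Its \defi{closure} $\overline{\BB^c(S)}$ is the set of tables satisfying every linear inequality that is valid on $\BB^c(S)$. Let $\Pu^c$ be the cone spanned by the $\pi_d$ whose start $t$ and codimension $\ell$ satisfy $c_t\leq\ell\leq n+1$.

We say that $c$ has \defi{no gaps} if $\{i: c_i<\infty\}$ is a nonempty interval, bounded or not. The values of $c$ on this interval are arbitrary. Define the \defi{hull} $\hc$ of $c$ by
\[
\hc_i=\min_{j\geq i}\,(c_j+j-i)\quad\text{if } c_i<\infty,\qquad\qquad \hc_i=\infty\quad\text{if }c_i=\infty.
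\]
A \defi{peak} of $\hc$ is an index $t$ such that $\hc_i<\hc_t$ and $\hc_j<\hc_t$ for some $i<t<j$.

\begin{thm}\label{thm:cone}
Let $c$ be a codimension sequence with no gaps.
\begin{enumerate}
\item We have $\overline{\BB^c(S)}=\BB^{\hc}(S)=\Pu^{\hc}$.
\item The cone $\BB^c(S)$ equals its closure if and only if $c=\hc$, that is, if and only if $c_{i+1}\geq c_i-1$ whenever $c_i<\infty$.
\item The extremal rays of $\Pu^{\hc}$ are spanned by the $\pi_d$ whose start $t$ and codimension $\ell\leq n+1$ satisfy
$\hc_t\leq\ell\leq\max\{\hc_t,\hc_{t+1}\}$.
\item If $\hc$ has no peak, then each table in $\Pu^{\hc}$ is uniquely a positive combination of extremal pure tables whose degree sequences form a chain.
\end{enumerate}
\end{thm}

The sequences of \cite{EE} may begin with a string of symbols $\emptyset$, which for minimal complexes imposes the same condition as a string of $\infty$. With this translation they satisfy $c=\hc$ and have no peak, so Theorem~\ref{thm:cone} contains \cite[Theorem~3.1]{EE}. Our proof does not use that theorem. In place of a classification of facets, we show directly that a greedy algorithm cannot get stuck.

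\begin{example}
Let $n\geq1$, and consider complexes
\[
\cO^{b_0}\gets\cO(-1)^{b_1}\gets\cO(-2)^{b_2}\gets\cO(-3)^{b_3}
\]
on $\PP^n$ that are exact at the two middle terms. In columns $0,\dots,3$ we have $c=(0,n+1,n+1,0)$. A nondecreasing sequence below $c$ vanishes there, and so imposes no condition on the $b_i$. But $\hc=(0,2,1,0)$, so $(b_0,b_1,b_2,b_3)$ lies in the cone spanned by
\[
(1,0,0,0),\ (1,1,0,0),\ (1,2,1,0),\ (0,1,2,1),\ (0,0,1,1),\ (0,0,0,1).
\]
In particular $2b_1\leq 3b_0+b_2$ and $2b_2\leq b_1+3b_3$.
\end{example}

A \defi{free monad} for a sheaf on $\PP^n$ is a free complex whose sheafification has that sheaf as its homology in degree $0$, and is exact elsewhere. Taking $c_0=k$ and $c_i=n+1$ for $i\neq0$ in Theorem~\ref{thm:cone} gives the following.

\begin{cor}\label{cor:monads}
Let $0\le k\le n$. The closure of the cone of Betti tables of free monads for sheaves of codimension $\geq k$ on $\PP^n$ is spanned by the pure tables of codimension $n+1$, together with the pure tables of smaller codimension that occupy all of the columns $0,\dots,k$. The cone is closed if and only if $k=n$.
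\end{cor}

For $k=0$, the fact that the table of a monad is such a combination can also be read off from \cite[Corollary~6.1]{EE}.

\subsection*{Multiplicities of homology modules}
The key to the proof is to ask more of the decomposition: it should reproduce leading terms of the Hilbert series of each truncation of $\FF$. Theorem~\ref{thm:dec} gives the precise statement. It has the following consequence, where $e(M)$ denotes multiplicity.

\begin{cor}\label{cor:mult}
Let $\FF$ be a bounded minimal graded free complex over $S$, and let $M_i$ be the largest degree of a generator of $\FF_i$ (or $-\infty$ if $\FF_i=0$). Suppose that $\HH_t\FF$ has codimension $h<\infty$ and that $\codim\HH_{t+k}\FF\geq h-k$ for $1\le k<h$. Then
\[
e(\HH_t\FF)\leq\frac1{h!}\sum_j\beta_{t,j}(\FF)\prod_{k=1}^h\max\{M_{t+k}-j,\,0\}.
\]
\end{cor}

When $\FF$ resolves $S/I$ this is the bound $e(S/I)\leq M_1\cdots M_h/h!$ conjectured by Herzog, Huneke and Srinivasan and proved in \cite{ES,BS2}.

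\subsection*{Other graded rings}
Let $R$ be an $\mathbb N$-graded finite extension of $S$ with $R_0=\kk$. Every standard graded algebra of dimension $n+1$ over an infinite field has this form. We put $\codim M=n+1-\dim M$ for a nonzero $R$-module $M$, and $\codim x=n-\dim\overline{\{x\}}$ for $x\in\Proj R$. The cone $\BB^c(R)$ is defined using bounded free complexes over $R$. Let $\kappa(c)$ be the largest value of $\hc$ at a peak, or $0$ if there is no peak.

\begin{thm}\label{thm:rings}
Let $c$ have no gaps, and suppose that $\Proj R$ is regular at all points of codimension $<\kappa(c)$. Then $\BB^c(R)\subseteq\Pu^{\hc}$. If in addition $R$ is Cohen--Macaulay, or $c_i<\infty$ for $i\gg0$, then
\[
\overline{\BB^c(R)}=\BB^{\hc}(R)=\Pu^{\hc}.
\]
\end{thm}

The regularity hypothesis holds for all $c$ if $\Proj R$ is smooth. It holds for all $R$ if $\hc$ has no peak. This includes monads, as well as the nondecreasing sequences treated in \cite[Theorem~9.1]{EE} and \cite{IMW}. The passage from $S$ to $R$ uses the lim Ulrich sequences of \cite{Ma,IMW0,IMW}.

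Three matters are left open. We do not know whether the regularity hypothesis is needed. When $c\neq\hc$, we do not determine exactly which points of the closure lie in $\BB^c(S)$. Finally, when $c$ has gaps, Theorem~\ref{thm:intervals} still applies, but we do not determine the closure of $\BB^c(S)$; Example~\ref{ex:gaps} shows that it need not be spanned by pure tables.

\section*{\underline{Part I: Inequalities from the pairing}}
\section{Notation}\label{sec:notation}
Free complexes are bounded, graded and minimal, with finitely generated terms. We set $\FF[k]_i=\FF_{i-k}$. For any bounded complex $\FF$ of finitely generated graded $S$-modules, the Betti table $\beta(\FF)\in\VV=\bigoplus_{i,j\in\ZZ}\QQ$ has entries $\beta_{i,j}(\FF)=\dim\Tor_i(\FF,\kk)_j$.

\begin{defn}
Let $b\geq t-1$. A \defi{frontier} with \defi{support} $[t,b]$ is a sequence $f=(f_i)_{i\in\ZZ}$ such that $f_i=-\infty$ for $i<t$, $f_i=\infty$ for $i>b$, and $f_t<\dots<f_b$ are integers. A \defi{degree sequence} is a frontier with $b\geq t$. Frontiers are ordered termwise, and a \defi{chain} is a totally ordered set of degree sequences.
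\end{defn}

By \cite[Theorem~0.1]{ES}, if $d$ starts at $t$ and has codimension $\ell$, then a positive multiple of $\pi_d$ is $\beta(M[t])$ for some module $M$ of finite length over a polynomial ring in $\ell$ variables over $\kk$. Extending scalars to $S$ gives
\begin{equation}\label{eq:exist}
\Pu^c\subseteq\BB^c(S)\qquad\text{for every codimension sequence }c.
\end{equation}

For $v\in\VV$ and $p\in\QQ[x]$ put
\[
\langle v,p\rangle=\sum_{i,j}(-1)^iv_{i,j}\,p(j),
\]
and for an $S$-module $M$ put $\langle M,p\rangle=\langle\beta(M),p\rangle$. This depends only on the Hilbert series, and linearly, so
$\langle\beta(\FF),p\rangle=\sum_i(-1)^i\langle\HH_i\FF,p\rangle$. When $\FF$ is fixed we write
\[
\rho_t(p)=\sum_{i\geq t}(-1)^i\langle\HH_i\FF,p\rangle .
\]

We call $p$ \defi{normalized of degree $h$} if its leading term is $(-x)^h$. If $\codim M\geq h$, let $e_h(M)$ be $e(M)$ when $\codim M=h$ and $0$ otherwise. Then $\sum(-1)^i\beta_{i,j}(M)z^j=(1-z)^hQ(z)$ for a Laurent polynomial $Q$ with $Q(1)=e_h(M)$. Applying $p(z\frac{d}{dz})$ at $z=1$ gives
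\begin{equation}\label{eq:module}
\langle M,p\rangle=\begin{cases}0&\text{if }\deg p<h,\\ h!\,e_h(M)&\text{if $p$ is normalized of degree }h.\end{cases}
\end{equation}
If $d$ starts at $t$ and has codimension $\ell$, then Lagrange interpolation gives
\begin{equation}\label{eq:pure}
\langle\pi_d,p\rangle=\begin{cases}0&\text{if }\deg p<\ell,\\ (-1)^t&\text{if $p$ is normalized of degree }\ell.\end{cases}
\end{equation}

The cone $\BB^c(R)$, and in particular $\BB^c(S)$, does not change when $\kk$ is replaced by its algebraic closure (compare \cite[\S9]{EE}). Indeed, a complex over the closure is defined over a finite extension $K$. Restricting scalars from $K$ to $\kk$ multiplies its Betti table by $[K:\kk]$ and preserves the dimensions of its homology modules.

\section{The pairing in the presence of homology}\label{sec:pairing}
\begin{defn}
A bounded sequence $c$ of nonnegative integers is \defi{gradual} if $c_{i+1}\geq c_i-1$ for all $i$. Values above $n+1$ are allowed. As before, $\FF$ is compatible with $c$ if $\codim\HH_i\FF\geq c_i$ for all $i$.
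\end{defn}

In this section we fix a gradual sequence $c$ and a free complex $\FF$ over $S$ that is compatible with it, and we write $\beta=\beta(\FF)$.

We use two properties of the pairing $\Phi$ of Eisenbud and Erman \cite[Theorem~2.3 and the proof of Lemma~5.1]{EE}. Let $A=\kk[\theta]$, and let $\cE$ be a coherent sheaf on $\PP^n$. Then $\Phi(\FF,\cE)$ is represented by a minimal graded free $A$-complex $\GG$ with
\begin{equation}\label{eq:Phi}
\beta_{m,j}(\GG)=\sum_{i-q=m}\beta_{i,j}\,h^q(\cE(-j)),\qquad
\rank_A\HH_m\GG=\dim_\kk\mathbb H^{-m}(\PP^n,\widetilde\FF\otimes\cE).
\end{equation}

Given $s\geq 0$ integers $z_1<\dots<z_s$, which we call \defi{roots}, put
\[
p(x)=\prod_{k=1}^s(z_k-x),\qquad q(j)=\#\{k:z_k<j\},\qquad g_{m,j}=|p(j)|\,\beta_{m+q(j),\,j}.
\]
The \defi{level} of the position $(i,j)$ is $i-q(j)$. Let $\beta^{\geq t}$ be the table obtained from $\beta$ by erasing the entries of level $<t$. Since $p(j)=(-1)^{q(j)}|p(j)|$, we have
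\begin{equation}\label{eq:level}
\langle\beta^{\geq t},p\rangle=\sum_{m\geq t}(-1)^m\sum_jg_{m,j}.
\end{equation}

\begin{prop}\label{prop:rank}
If $s\leq c_t$, then the number $r_t=(-1)^t\bigl(\langle\beta^{\geq t},p\rangle-\rho_t(p)\bigr)$ satisfies
\begin{enumerate}
\item $0\leq r_t\leq\sum_jg_{t,j}-s!\,e_s(\HH_t\FF)$;
\item $r_t\leq\sum_{j\leq y}g_{t-1,j}+\sum_{j\geq y+2}g_{t,j}$ for every $y\in\ZZ$.
\end{enumerate}
\end{prop}

\begin{proof}
Extending the field and adjoining variables change none of the numbers involved, so we may assume that $\kk$ is infinite and $n\geq s$. Let $\cH_i$ be the sheaf associated to $\HH_i\FF$. Cut $\PP^n$ successively by $n-s$ hyperplanes, each avoiding the associated points of the restrictions of the $\cH_i$ obtained so far. This gives a linear space $\Lambda\cong\PP^s$ such that $\cO_\Lambda$ is Tor-independent of every $\cH_i$, and $\dim\cH_i|_\Lambda\leq s-c_i$. (A sheaf of negative dimension is zero.)

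Following \cite[\S6]{ES}, take a finite flat map $(\PP^1)^s\to\Lambda$ under which $\cO(1)$ pulls back to $\cO(1,\dots,1)$, and let $\cE$ be the pushforward of $\cO(z_1-1,\dots,z_s-1)$. This is a vector bundle on $\Lambda$. By the K\"unneth formula, $h^q(\cE(-j))$ is $|p(j)|$ for $q=q(j)$ and is zero otherwise. So the complex $\GG$ of \eqref{eq:Phi} has $\beta_{m,j}(\GG)=g_{m,j}$. By Tor-independence, $\widetilde\FF\otimes\cE$ has homology sheaves $\cH_i\otimes\cE$, and $\chi(\cH_i\otimes\cE)=\langle\HH_i\FF,p\rangle$.

The group $H^q(\cH_i\otimes\cE)$ contributes to hypercohomology in homological degree $i-q$. If it is nonzero and $i\geq t$, then
\[
q\leq s-c_i\leq c_t-c_i\leq i-t,
\]
because $c$ is gradual. Hence the canonical truncation $\tau_{\geq t}(\widetilde\FF\otimes\cE)$ has hypercohomology only in homological degrees $\geq t$, and so does $\tau_{\geq t+1}(\widetilde\FF\otimes\cE)$. The truncation $\tau_{<t}(\widetilde\FF\otimes\cE)$ has hypercohomology only in homological degrees $<t$. It follows that $\widetilde\FF\otimes\cE$ and $\tau_{\geq t}(\widetilde\FF\otimes\cE)$ have the same hypercohomology in homological degrees $\geq t$, and that the group in degree $t$ surjects onto $H^0(\cH_t\otimes\cE)$. Write $h_m=\rank\HH_m\GG$. As $\dim\cH_t\otimes\cE\leq0$, we obtain
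\[
\sum_{m\geq t}(-1)^mh_m=\rho_t(p),\qquad h_t\geq\chi(\cH_t\otimes\cE)=s!\,e_s(\HH_t\FF).
\]

Let $\partial_m\colon\GG_m\to\GG_{m-1}$ be the differential, so that $\rank\GG_m=h_m+\rank\partial_m+\rank\partial_{m+1}$. Taking the alternating sum over $m\geq t$ and using \eqref{eq:level}, we find that $r_t=\rank\partial_t$. This proves (1). Since $\GG$ is minimal, the block of $\partial_t$ from the generators of degree $\leq y+1$ to the generators of degree $\geq y+1$ is zero. The rank is at most the number of remaining rows plus the number of remaining columns, which is (2).
\end{proof}

When $\rho_t(p)=0$, inequality (2) is the nonnegativity of one of the functionals of \cite{ES}, in the form given in \cite[\S4]{EE}. We need the version with the correction term, and we need (1). A related correction, for cohomology tables of a bundle with a subsheaf, appears in \cite{AC}.

\begin{defn}
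A table $w$ is \defi{cut along} a frontier $f$ if $0\leq w\leq\beta$ entrywise, $w_{i,j}=\beta_{i,j}$ for $j<f_i$, and $w_{i,j}=0$ for $j>f_i$. An index $i$ in the support of $f$ is \defi{full} if $w_{i,f_i}=\beta_{i,f_i}$.
\end{defn}

\begin{lemma}\label{lem:three}
Let $w$ be cut along $f$.
\begin{enumerate}
\item Suppose that $f$ has support $[t,t+\ell]$ with $\ell\leq c_{t+1}+1$, and that $\langle w,p\rangle=\rho_{t+1}(p)$ whenever $\deg p<\ell$. If $t\leq i<t+\ell$, $f_{i+1}=f_i+1$ and $i$ is full, then $i+1$ is full.
\item If $f$ has support $[t+1,t+c_t]$ and $p=\prod_{k=t+1}^{t+c_t}(f_k-x)$, then
\[(-1)^t\bigl(\rho_t(p)-\langle w,p\rangle\bigr)\geq c_t!\,e_{c_t}(\HH_t\FF).\]
\item If $f$ has support $[t,t+c_t-1]$ and $p=\prod_{k=t}^{t+c_t-1}(f_k-x)$, then
\[(-1)^t\bigl(\rho_t(p)-\langle w,p\rangle\bigr)\leq0.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ have support $[a,b]$, and let $N(j)$ be the number of finite terms of $f$ that are less than $j$. For all integers $k$ and $j$ we have
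\begin{equation}\label{eq:region}
j\leq f_k\iff k-N(j)\geq a.
\end{equation}

For (2) and (3), take all finite terms of $f$ as roots, so that $s=c_t$ and $q=N$. By \eqref{eq:region}, $w$ and $\beta^{\geq a}$ differ only in degrees where $p$ vanishes. Thus the expression in (3) is $-r_t$, and by \eqref{eq:level} the expression in (2) is $\sum_jg_{t,j}-r_t$. Both claims follow from Proposition~\ref{prop:rank}(1).

For (1), put $y=f_i$, and take as roots the finite terms of $f$ other than $y$ and $y+1$. Then $s=\ell-1\leq c_{t+1}$. The difference $N(j)-q(j)$ is $0$, $1$ or $2$ according as $j\leq y$, $j=y+1$ or $j\geq y+2$. Let $w'$ be the part of $\beta$ in the positions $(k,j)$ with $j\leq f_k$. By \eqref{eq:region}, these are the positions of level $\geq t+2$, those of level $t+1$ with $j\leq y+1$, and those of level $t$ with $j\leq y$. Hence
\[
(-1)^t\bigl(\langle w',p\rangle-\rho_{t+1}(p)\bigr)=-r_{t+1}+\sum_{j\leq y}g_{t,j}+\sum_{j\geq y+2}g_{t+1,j}\geq0
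\]
by Proposition~\ref{prop:rank}(2). By hypothesis the left side equals $(-1)^t\langle w'-w,p\rangle$. The table $w'-w$ is supported at the positions $(k,f_k)$. We have $p(f_k)=0$ for $k\neq i,i+1$, and $i$ is full, so only $k=i+1$ contributes. Since $p(y+1)$ is nonzero with sign $(-1)^{i-t}$, the inequality reads
\[
-|p(y+1)|\,(\beta-w)_{i+1,y+1}\geq0 .
\]
Thus $i+1$ is full.
\end{proof}

\section*{\underline{Part II: Free complexes with prescribed homology}}
\section{The decomposition theorem}\label{sec:dec}
A \defi{marking} of a gradual sequence $c$ is a set $T\subseteq\ZZ$ that contains every $t$ with $c_t=c_{t-1}-1$. Put $u_t=c_t+1$ for $t\in T$ and $u_t=c_t$ for $t\notin T$. Then
\begin{equation}\label{eq:u}
u_t-1\leq c_t\leq u_{t+1}\qquad\text{for all }t.
\end{equation}
A degree sequence with start $t$ and codimension $\ell$ is \defi{admissible} if $c_t\leq\ell\leq u_{t+1}$. For the smallest marking we have $u_{t+1}=\max\{c_t,c_{t+1}\}$.

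\begin{thm}[Decomposition Theorem]\label{thm:dec}
Let $c$ be gradual, let $T$ be a marking, and let $\FF$ be compatible with $c$. There is a unique expression $\beta(\FF)=\sum_da_d\pi_d$, with positive rational coefficients and with $d$ running over a finite chain of admissible degree sequences, such that for every $t\in T$
\begin{equation}\tag{$*_t$}
\sum_{d\text{ starting at }t\text{ or later}}a_d\,\langle\pi_d,p\rangle=\rho_t(p)\qquad\text{whenever }\deg p<u_t.
\end{equation}
For $t\in T$, let $\mu_t$ be the sum of the $a_d$ over the $d$ that start at $t$ and have codimension $c_t$. Then
$\mu_t\geq c_t!\,e_{c_t}(\HH_t\FF)$,
with equality if $c_t<u_{t+1}$.
\end{thm}

If $c$ is nondecreasing and $T$ is empty, this is the decomposition of \cite{EE}. Other markings give new information even for constant $c$. For instance, suppose that $\FF$ has homology of finite length, and take $c\equiv n+1$ and $T=\ZZ$. Then $\mu_t/(n+1)!$ is the length of $\HH_t\FF$ for every $t$.

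\begin{proof}[Proof of Theorem~\ref{thm:intervals}]
Let $N$ be the number of nonzero terms of $\FF$, and let $c_i$ be the minimum of $N$ and the numbers $\codim\HH_j\FF+j-i$ for $j\geq i$. Then $c$ is gradual and $\FF$ is compatible with it. If a pure table in Theorem~\ref{thm:dec} starts at $t$ and has codimension $\ell$, then $c_t\leq\ell<N$. So $j+\codim\HH_j\FF\leq t+\ell$ for some $j\geq t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mult}]
Take $c_i=0$ for $i<t$, $c_{t+k}=\max\{h-k,0\}$ for $k\geq0$, and $T=\ZZ$. Consider the sequences $d$ in the decomposition that start at $t$, have codimension $h$, and have $d_t=j$. Each has $j<d_{t+k}\leq M_{t+k}$ for $1\le k\le h$, and contributes $a_d/\prod_k(d_{t+k}-j)$ to $\beta_{t,j}(\FF)$. So their coefficients sum to at most $\beta_{t,j}(\FF)\prod_k\max\{M_{t+k}-j,0\}$. Now sum over $j$ and use $\mu_t\geq h!\,e(\HH_t\FF)$.
\end{proof}

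\begin{example}\label{ex:splice}
Let $n=2$. Splicing two Koszul complexes on the variables along $S(-3)$ gives
\[
\FF=[S\gets S(-1)^3\gets S(-2)^3\gets S(-4)^3\gets S(-5)^3\gets S(-6)],
\]
whose only homology modules are $\HH_0\FF=\kk$ and $\HH_2\FF=\kk(-3)$. Take $c_0=c_2=3$, $c_i=4$ otherwise, and $T=\{0,2\}$. The decomposition is
\[
\beta(\FF)=6\,\pi_{(2,4,5,6)}+10\,\pi_{(1,2,4,5,6)}+10\,\pi_{(0,1,2,4,5)}+6\,\pi_{(0,1,2,4)},
\]
where the sequences start at $2,1,0,0$ respectively. Column by column, this says
\begin{align*}
(1,3,3,3,3,1)={}&\tfrac14(0,0,1,6,8,3)+\tfrac1{12}(0,2,5,10,10,3)\\
&+\tfrac1{12}(3,10,10,5,2,0)+\tfrac14(3,8,6,1,0,0).
\end{align*}
The coefficients $\mu_2=\mu_0=3!$ record that both homology modules have length one.
\end{example}

\section{Proof of the decomposition theorem}\label{sec:proof}
As in the algorithm of \cite{BS1,ES}, we remove pure tables greedily in increasing order. The difference is that at a marked index $t$, the condition $(*_t)$ dictates when to move on to sequences that start at $t-1$.

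\begin{proof}[Proof of existence in Theorem~\ref{thm:dec}]
Write $\beta=\beta(\FF)$. By descending induction on $t$, we construct a frontier $f$ and a nonnegative rational combination $w=\sum a_d\pi_d$ with the following property.
\begin{quote}
$(\mathrm I_t)$ The frontier $f$ has support $[t,t+u_t-1]$, and $w$ is cut along $f$. The sequences $d$ are admissible, form a chain, and satisfy $d\leq f$. Condition $(*_{t'})$ holds for all integers $t'\geq t$.
\end{quote}
The inequality $d\leq f$ forces $d$ to start at $t$ or later. If $t$ lies to the right of all nonzero columns of $\beta$, then $(\mathrm I_t)$ holds with $w=0$ and any $f$ with the required support.

Assume $(\mathrm I_{t+1})$. To obtain $(\mathrm I_t)$ we will add to $w$ only admissible pure tables that start at $t$. This does not affect $(*_{t'})$ for $t'>t$. By $(*_{t+1})$, \eqref{eq:u}, \eqref{eq:module} and \eqref{eq:pure}, we have at all times
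\begin{equation}\label{eq:low}
\langle w,p\rangle=\rho_{t+1}(p)=\rho_t(p)\qquad\text{for }\deg p<c_t.
\end{equation}
Consequently the number
\[
m(w)=(-1)^t\bigl(\rho_t(p)-\langle w,p\rangle\bigr),\qquad p\text{ normalized of degree }c_t,
\]
is independent of $p$. Adding $a\pi_d$ to $w$ lowers $m(w)$ by $a$ if $d$ has codimension $c_t$, and leaves it unchanged if $d$ has larger codimension.

If $c_t<u_{t+1}$, then by $(*_{t+1})$ the initial value of $m(w)$ is $\langle\HH_t\FF,p\rangle=c_t!\,e_{c_t}(\HH_t\FF)$. If $c_t=u_{t+1}$, then by Lemma~\ref{lem:three}(2) the initial value is at least this number. In both cases it is nonnegative.

Replace $f_t=-\infty$ by an integer that is smaller than $f_{t+1}$ and smaller than all degrees of generators of $\FF_t$. Now $f$ has support $[t,t+u_{t+1}]$, and the following conditions hold with $\ell=u_{t+1}$:
\begin{enumerate}
\item[(i)] $f$ is an admissible degree sequence with support $[t,t+\ell]$;
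\item[(ii)] $w$ is cut along $f$, and its degree sequences form a chain bounded above by $f$;
\item[(iii)] $\langle w,p\rangle=\rho_{t+1}(p)$ whenever $\deg p<\ell$;
\item[(iv)] $m(w)\geq0$ if $t\in T$.
\end{enumerate}
We repeat the following step, which preserves them.

Add $a\pi_f$ to $w$, where $a\geq0$ is as large as possible subject to $w\leq\beta$ and (iv). This $a$ is rational, and (iii) is preserved by \eqref{eq:pure}. If now $t\in T$, $\ell=c_t$ and $m(w)=0$, we stop; by \eqref{eq:low}, $(\mathrm I_t)$ holds. Otherwise the maximality of $a$ shows that some index is full. Let $i$ be the largest full index. There are three cases.

\emph{Case 1: $i<t+\ell$.} Since $i+1$ is not full, Lemma~\ref{lem:three}(1) shows that $f_{i+1}>f_i+1$. Increase $f_i$ by one. The result is a degree sequence, and $w$ is cut along it because $i$ was full.

\emph{Case 2: $i=t+\ell$, and column $i$ of $\beta-w$ is nonzero.} Again increase $f_i$ by one.

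\emph{Case 3: $i=t+\ell$, and column $i$ of $\beta-w$ is zero.} Replace $f_i$ by $\infty$. Then $w$ is cut along the new frontier. If $\ell>c_t$, then (i)--(iv) hold with $\ell-1$ in place of $\ell$, and we continue. If $\ell=c_t$, then Lemma~\ref{lem:three}(3) gives $m(w)\leq0$. Were $t$ marked, (iv) would give $m(w)=0$, and we would already have stopped. So $t\notin T$ and $u_t=c_t$. By \eqref{eq:low}, $(\mathrm I_t)$ holds, and we stop.

This process terminates. Case 3 lowers $\ell$. For fixed $\ell$, Case 2 occurs only while $f_{t+\ell}$ is less than the largest degree of a generator of $\FF_{t+\ell}$, and Case 1 increases a term that remains below $f_{t+\ell}$. This completes the induction.

Since $c$ is bounded, for $t\ll0$ the frontier in $(\mathrm I_t)$ equals $\infty$ in every nonzero column of $\beta$. Then $w=\beta$, and the later stages add nothing. This gives the decomposition. For $t\in T$, the number $m(w)$ falls to zero during stage $t$, so $\mu_t$ is its initial value. This proves the assertions about $\mu_t$.
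\end{proof}

\begin{proof}[Proof of uniqueness in Theorem~\ref{thm:dec}]
Suppose that there are two different expressions, and subtract from both the smaller of the two coefficients of each $\pi_d$. We get an equality $v=\sum_{e\in C}a_e\pi_e=\sum_{e\in C'}a'_e\pi_e$ with positive coefficients, where $C$ and $C'$ are disjoint nonempty admissible chains. For $t\in T$, the two sums still give the same left side in $(*_t)$.

Let $d$ and $d'$ be the least elements of $C$ and $C'$. The support of $d$ ends at the last nonzero column $b$ of $v$, and each finite $d_k$ is the least degree of a nonzero entry in column $k$ of $v$. The same holds for $d'$. As $d\neq d'$, they have different starts, say $t>t'$ respectively. By \eqref{eq:u}, the function $i\mapsto i+u_{i+1}$ is nondecreasing. Hence
\[
t+c_t\leq b\leq t'+u_{t'+1}\leq t-1+u_t\leq t+c_t .
\]
So $t\in T$ and $b=t+c_t$. Every element of $C'$ starts before $t$. Every element of $C$ starts at or before $t$, and those that start at $t$, among them $d$, have codimension $c_t$. For $p$ normalized of degree $c_t$, the left side of $(*_t)$ is therefore zero for $C'$ and, by \eqref{eq:pure}, nonzero for $C$. This is a contradiction.
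\end{proof}

\section{Approximating pure tables}\label{sec:approx}
If $\hc_t\leq\ell<c_t$, a pure resolution with start $t$ and codimension $\ell$ is not compatible with $c$. We now show how to move its homology to the right, losing one in codimension at each step, with a negligible change in the Betti table. In this section $\kk$ is algebraically closed.

Fix $t$. For $i\geq t$ and $0\le h\leq n$, let $\mathcal C(i,h)$ be the class of free complexes $\FF$ such that $\HH_m\FF=0$ for $m\notin[t,i]$, $\HH_m\FF$ has finite length for $m<i$, and $\HH_i\FF$ is annihilated by powers of $x_1,\dots,x_h$.

\begin{lemma}\label{lem:move}
Let $\FF\in\mathcal C(i,h)$ with $h\geq1$. There is a table $v\in\VV$ such that, for every $N\geq1$, the table $N\beta(\FF)+v$ is the Betti table of a complex in $\mathcal C(i+1,h-1)$.
\end{lemma}

\begin{proof}
Say that $M=\HH_i\FF$ has $g$ homogeneous generators and is annihilated by $x_1^a,\dots,x_h^a$, where $a\geq 1$. Choose $e$ larger than the degrees of the generators of $M$ and of all terms of $\FF$. Let $\KK$ be the Koszul resolution of $Q=S/(x_1^a,\dots,x_{h-1}^a)$, and put $\nu=ng+n$. None of these depends on $N$.

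Choose general linear forms $y_1,\dots,y_N$ in $x_0,x_h,\dots,x_n$. For each $k$, transport $\FF$ by a linear automorphism of $S$ that fixes $x_1,\dots,x_{h-1}$ and sends $x_h$ to $y_k$. Let $\FF'$ be the direct sum of the $N$ resulting complexes. Then $M'=\HH_i\FF'$ is a $Q$-module. A point of $V(x_1,\dots,x_{h-1})\subseteq\PP^n$ lies on at most $n$ of the hyperplanes $V(y_k)$, so all fibers of $\widetilde{M'}$ have dimension at most $ng$.

We now use the standard dimension count for general sections. The space $M'_e$ generates $\widetilde{M'}(e)$. At any closed point of $\PP^n$, the $\nu$-tuples in $(M'_e)^\nu$ that fail to span the fiber form a set that is empty or has codimension at least $\nu-ng+1>n$. So a general $\nu$-tuple spans every fiber. It defines a map $\psi\colon Q(-e)^\nu\to M'$ whose cokernel has finite length.

As $\FF'$ has no homology above degree $i$, there is a morphism $M'[i]\to\FF'$ in the derived category that induces the identity on $\HH_i$. Its composite with $\psi[i]$ is represented by a map of complexes $\KK(-e)^\nu[i]\to\FF'$. The mapping cone is minimal by the choice of $e$. Its homology agrees with that of $\FF'$ below degree $i$, is $\coker\psi$ in degree $i$, is $\ker\psi\subseteq Q(-e)^\nu$ in degree $i+1$, and vanishes in higher degrees. So the cone lies in $\mathcal C(i+1,h-1)$, and we may take $v=\nu\,\beta(\KK(-e)[i+1])$.
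\end{proof}

\begin{prop}\label{prop:approx}
If $c$ has no gaps, then $\Pu^{\hc}\subseteq\overline{\BB^c(S)}$.
\end{prop}

\begin{proof}
Let $\lambda\colon\VV\to\QQ$ be linear and nonnegative on $\BB^c(S)$. Let $d$ have start $t$ and codimension $\ell$, with $\hc_t\leq\ell\leq n+1$. We must show that $\lambda(\pi_d)\geq0$. By \eqref{eq:exist} we may assume that $\ell<c_t$. Then $\ell\leq n$, and $c_{t+k}\leq\ell-k$ for some $k$ with $1\leq k\leq\ell$.

Since $c$ has no gaps, $c_m\leq n+1$ for $t\leq m\leq t+k$. So every complex in $\mathcal C(t+k,\ell-k)$ is compatible with $c$, and $\lambda$ is nonnegative on the Betti tables of this class. Letting $N\to\infty$ in Lemma~\ref{lem:move}, we see that nonnegativity on $\mathcal C(i+1,h-1)$ implies nonnegativity on $\mathcal C(i,h)$. After $k$ steps we find that $\lambda$ is nonnegative on $\mathcal C(t,\ell)$. This class contains the extension to $S$ of a pure resolution of type $d$ over $\kk[x_1,\dots,x_\ell]$.
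\end{proof}

\section{The cone of Betti tables}\label{sec:cone}
Let $c$ have no gaps, and let $[a,b]$ be the interval on which it is finite, where possibly $a=-\infty$ or $b=\infty$. Define a gradual sequence $c'$ with values in $\{0,\dots,n+1\}$ by
\[
c'_i=\hc_a\ \text{ for }i<a,\qquad c'_i=\hc_i\ \text{ for }a\leq i\leq b,\qquad c'_i=n+1\ \text{ for }i>b.
\]
Then $c'\leq\hc\leq c$, and $c'$ has the same peaks as $\hc$. We state the next lemma over $R$ for later use.

\begin{lemma}\label{lem:ends}
Let $\FF$ be a free complex over $R$ that is compatible with $\hc$. In any expression of $\beta(\FF)$ as a positive combination of the pure tables spanning $\Pu^{c'}$, every degree sequence starts in $[a,b]$.
\end{lemma}

\begin{proof}
By minimality, $\FF_i=0$ for $i<a$. If $b$ is finite, then $\FF_b\gets\FF_{b+1}\gets\cdots$ is a finite minimal resolution, so $\FF_i=0$ for $i>b+n+1$ by the Auslander--Buchsbaum formula. A sequence starting after $b$ would have codimension $n+1$, and would reach beyond that column.
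\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
We may assume that $\kk$ is algebraically closed.

(1) Let $\FF$ be compatible with $\hc$. Apply Theorem~\ref{thm:dec} to $c'$ with its smallest marking $T$. By Lemma~\ref{lem:ends}, this writes $\beta(\FF)$ as a positive combination, along a chain, of the pure tables listed in (3). With \eqref{eq:exist} we get $\BB^c(S)\subseteq\BB^{\hc}(S)=\Pu^{\hc}$. In view of Proposition~\ref{prop:approx}, it remains to show that $\Pu^{\hc}$ equals its closure.

Let $v\notin\Pu^{\hc}$. Exhaust $\VV$ by finite-dimensional coordinate subspaces $\VV_1\subseteq\VV_2\subseteq\cdots$ with $v\in\VV_1$. Pure tables are nonnegative, so $\Pu^{\hc}\cap\VV_k$ is spanned by the finitely many generators $\pi_d$ that lie in $\VV_k$. Choose a functional $\lambda$ on $\VV_1$ that is nonnegative on $\Pu^{\hc}\cap\VV_1$ and negative at $v$. Each generator in $\VV_{k+1}\setminus\VV_k$ has a positive entry in a new coordinate. By giving the new coordinates large coefficients, we can therefore extend $\lambda$ step by step to a functional that is nonnegative on $\Pu^{\hc}$.

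(2) If $c=\hc$, then $\BB^c(S)$ is closed by (1). Otherwise, after a shift, $\ell:=\hc_0<c_0$. Let $d$ start at $0$ and have codimension $\ell$. Then $\pi_d$ lies in the closure of $\BB^c(S)$. Suppose that it lies in $\BB^c(S)$, so that a positive multiple of it is $\beta(\FF)$ for some $\FF$ compatible with $c$. Let $m$ be maximal with $\HH_m\FF\neq0$. The module $\coker(\FF_{m+1}\to\FF_m)$ has projective dimension at most $\ell-m$, so its associated primes have codimension at most $\ell-m$. It contains $\HH_m\FF$, whence $\codim\HH_m\FF\leq\ell-m$. As $c_0>\ell$, we have $m\geq1$. The definition of $\hc_0$ gives $\codim\HH_i\FF\geq\ell-i$ for all $i\geq0$. For $p$ normalized of degree $\ell-m$, formulas \eqref{eq:module} and \eqref{eq:pure} now give the contradiction
\[
0=\langle\beta(\FF),p\rangle=(-1)^m(\ell-m)!\,e(\HH_m\FF).
\]

(3) Let $\pi_d$ be one of the generators of $\Pu^{\hc}$, with start $t$ and codimension $\ell$. Suppose first that $\ell>\max\{\hc_t,\hc_{t+1}\}$. Let $d'$ and $d''$ be obtained by omitting the last and the first finite term of $d$. Then $\pi_{d'},\pi_{d''}\in\Pu^{\hc}$, and comparing entries gives
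$(d_{t+\ell}-d_t)\pi_d=\pi_{d'}+\pi_{d''}$,
a splitting that \cite[\S3]{EE} attributes to Boij. So $\pi_d$ is not extremal.

Suppose next that $\ell\leq\max\{\hc_t,\hc_{t+1}\}$, and write $\pi_d$ as a positive combination of generators $\pi_e$. Each $e$ is a consecutive segment of $d$. If $\ell=\hc_t$, then only $e=d$ can occupy column $t$. If $\ell\leq\hc_{t+1}$, then a segment starting at $t+k$ with $k\geq1$ has codimension at most $\ell-k<\hc_{t+k}$, and cannot occur; so only $e=d$ can occupy column $t+\ell$. In either case $\pi_d$ has coefficient $1$, and there are no other terms. So $\pi_d$ is extremal.

(4) A multiple of any table in $\Pu^{\hc}$ is $\beta(\FF)$ for some $\FF$ compatible with $\hc$, so existence was shown in (1). For uniqueness, it suffices to check that every expression of $\beta(\FF)$ by sequences admissible for $(c',T)$ satisfies $(*_t)$ for $t\in T$. For such $t$ we have $c'_{t-1}=u_t>c'_t$. Since $t-1$ is not a peak, $c'_i\geq u_t$ for all $i<t$. So if $\deg p<u_t$, then $p$ pairs to zero with $\HH_i\FF$ for $i<t$, and with all admissible pure tables starting before $t$. Both sides of $(*_t)$ then equal $\langle\beta(\FF),p\rangle$.
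\end{proof}

\begin{example}[Gaps]\label{ex:gaps}
Let $n=2$, $c_0=c_2=3$, and $c_i=\infty$ otherwise. For every $v\in\overline{\BB^c(S)}$, the series
$(1-z)^{-3}\sum(-1)^iv_{i,j}z^j$
is a Laurent polynomial with nonnegative coefficients, because this is a set of linear conditions that holds on $\BB^c(S)$. A pure table with this property has codimension $3$ and starts at an even index. The complex $\FF$ of Example~\ref{ex:splice} is compatible with $c$. Among such pure tables, only $\pi_{(0,1,2,4)}$ could contribute to columns $0$ and $1$ of $\beta(\FF)$. Its entries there are in the ratio $3:8$, while those of $\beta(\FF)$ are in the ratio $1:3$. So $\overline{\BB^c(S)}$ is not spanned by pure tables.
\end{example}

\section*{\underline{Part III: Other graded rings}}
\section{Finite extensions of a polynomial ring}\label{sec:rings}
Let $R$ be as in the introduction, let $X=\Proj R$, and let $f\colon X\to\PP^n$ be the induced finite map. Twists on $X$ are taken with respect to $f^*\cO(1)$. Following Iyengar, Ma and Walker, we compare $R$ with $S$ by means of $R$-modules that are asymptotically free over $S$. The sheaves in the next lemma are essentially those of \cite[\S2]{IMW}; see also \cite{Ma,IMW0}. We include a proof because we need both their local structure and a uniform bound on the degrees of syzygies.

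\begin{lemma}\label{lem:ulrich}
Suppose that $\kk$ is finite. For each large power $q$ of $|\kk|$, there are a finitely generated graded $R$-module $U_q$ and an integer $b_q>0$ with the following properties.
\begin{enumerate}
\item The sheaf $\widetilde{U_q}$ is the pushforward of a vector bundle under the $q$th power Frobenius map $\varphi\colon X\to X$.
\item For each free complex $\FF$ over $R$, the Betti tables $\beta^S(\FF\otimes_RU_q)$, computed over $S$, lie in a fixed finite-dimensional coordinate subspace of $\VV$, and
\[\lim_{q\to\infty}\beta^S(\FF\otimes_RU_q)/b_q=\beta(\FF).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma\colon Z=(\PP^1)^n\to\PP^n$ be the finite flat map given by multiplication of binary linear forms. Put
\[
\cU_q=\varphi_*f^*\sigma_*\cO_Z(q,2q,\dots,nq),\qquad U_q=\bigoplus_{j\geq0}H^0(\cU_q(j)),\qquad b_q=h^0(\cU_q).
\]
Then (1) holds. The sheaf $\cG=\sigma^*f_*\cO_X$ has some rank $g>0$, and the projection formula gives
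\[
H^i(X,\cU_q(j))=H^i(Z,\cG\otimes L_j^{q}),\qquad\text{where }L_j=\cO_Z(j+1,\dots,j+n).
\]
There is a coherent sheaf with maps to $\cG$ and to $\cO_Z^g$ that are generically isomorphisms. Their kernels and cokernels have dimension $<n$, so after twisting by $L_j^q$ they have cohomology of dimension $O(q^{n-1})$ \cite[Example~1.2.33]{Laz}. Thus, for fixed $j$,
\[h^i(\cU_q(j))=g\,h^i(L_j^q)+O(q^{n-1}).\]
The bundle $L_j$ is ample for $j\geq0$ and is trivial on one factor for $-n\leq j<0$. Hence
\begin{equation}\label{eq:asym}
\begin{gathered}
b_q=g\,n!\,q^n+O(q^{n-1}),\\
h^i(\cU_q(j))=O(q^{n-1})\quad\text{if $j\geq-n$ and either $i>0$ or $j<0$.}
\end{gathered}
\end{equation}
By Serre vanishing for $L_0,\dots,L_{n-1}$, the sheaf $f_*\cU_q$ is $n$-regular for $q\gg0$. So is the $S$-module $U_q$, since its local cohomology $H^0_{\mathfrak m}$ vanishes and its $H^1_{\mathfrak m}$ lies in negative degrees. The tables $\beta^S(U_q)$ are therefore supported in a fixed finite set.

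In internal degree $0$, the only nonzero Betti number of $U_q$ is $\beta^S_{0,0}=b_q$. For $j\geq1$, the Koszul complex on $x_0,\dots,x_n$ gives an exact complex of sheaves with terms $\bigwedge^lS_1\otimes\cU_q(j-l)$, in which all twists are $\geq-n$. By \eqref{eq:asym} and the hypercohomology spectral sequence, its complex of global sections has homology of dimension $O(q^{n-1})$. Deleting the terms with $j-l<0$, which have dimension $O(q^{n-1})$, gives the complex that computes $\Tor^S(U_q,\kk)_j$. So all entries of $\beta^S(U_q)$ other than $\beta^S_{0,0}$ are $O(q^{n-1})$.

Finally, consider the spectral sequence
\[
E^1_{i,l}=\FF_i\otimes_R\Tor^S_l(U_q,\kk)\Rightarrow\Tor^S_{i+l}(\FF\otimes_RU_q,\kk).
\]
Its first page is supported in a fixed finite set of degrees. The products of homogeneous basis elements of $\FF$ with $(U_q)_0$ span a subspace whose dimensions are given by $b_q\beta(\FF)$. The positive degree parts of the $\Tor^S_l(U_q,\kk)$ give a complement of dimension $O(q^{n-1})$. As $\FF$ is minimal, $d^1$ takes values in this complement. Every later differential has source or target with $l\neq0$. So all differentials have rank $O(q^{n-1})$, and (2) follows.
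\end{proof}

When $c$ is not monotone, tensoring with $U_q$ could create homology of too small a codimension. The hypothesis on peaks is used to rule this out.

\begin{proof}[Proof of Theorem~\ref{thm:rings}]
Let $\FF$ be a free complex over $R$ that is compatible with $\hc$, and let $c'$ be as in \S\ref{sec:cone}. We first show that $\beta(\FF)\in\Pu^{c'}$. By Lemma~\ref{lem:ends}, this will give $\BB^c(R)\subseteq\BB^{\hc}(R)\subseteq\Pu^{\hc}$.

Put $C_t=\coker(\FF_t\to\FF_{t-1})$, and let $x\in X$ have codimension $<c'_t$. Then $\HH_t(\widetilde\FF_x)=0$. We claim that $(\widetilde{C_t})_x$ has finite projective dimension. If $t$ is a peak, then $\cO_{X,x}$ is regular. If not, then $c'_i\geq c'_t$ either for all $i\leq t$ or for all $i\geq t$. In the first case $\widetilde\FF_x$ is exact, hence split exact, in degrees $\leq t$, and $(\widetilde{C_t})_x$ is free. In the second case the terms of $\widetilde\FF_x$ in degrees $\geq t-1$ form a finite free resolution of $(\widetilde{C_t})_x$. This proves the claim. Let $\Omega_t$ be an $n$th syzygy module of $C_t$ over $R$. We have shown:
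\begin{quote}
$(\dagger)$ For each $t$ there is a closed set $Z_t\subseteq X$ of dimension $\leq n-c'_t$, outside of which $\HH_t\widetilde\FF$ vanishes and $\widetilde{\Omega_t}$ is locally free.
\end{quote}

Next we reduce to a finite field. Only the finitely many $t$ with $\FF_t\neq0$ matter in $(\dagger)$. There is a finitely generated $\ZZ$-subalgebra $D\subseteq\kk$ over which the finite extension $S\subseteq R$, the complex $\FF$, the partial resolutions defining the $\Omega_t$, and the sets $Z_t$ are all defined. After enlarging $D$, the vanishing and local freeness in $(\dagger)$ hold for these models. By generic freeness, after inverting an element of $D$, we may assume that the models of $R/S$, of the homogeneous coordinate rings of the $Z_t$, and of all cokernels and homology modules of these complexes are free over $D$. Reduction modulo a maximal ideal of $D$ then commutes with homology and preserves Hilbert functions. So it preserves $(\dagger)$, and it also preserves minimality and $\beta(\FF)$. From here on we use only $(\dagger)$, so we may assume that $\kk$ is finite.

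Let $U_q$ be as in Lemma~\ref{lem:ulrich}, and let $x\notin Z_t$. The terms of $\widetilde\FF_x$ in degrees $t-1,t,t+1$ begin a free resolution of $(\widetilde{C_t})_x$. Hence $\HH_t(\widetilde\FF\otimes\widetilde{U_q})_x$ is a direct sum of copies of
\[
\Tor_1^{\cO_{X,x}}\bigl((\widetilde{C_t})_x,\ \varphi_*\cO_{X,x}\bigr).
\]
This vanishes, because a finitely generated module of finite projective dimension is Tor-independent of Frobenius \cite[Th\'eor\`eme~I.1.7]{PS}. Therefore $\codim\HH_t(\FF\otimes_RU_q)\geq c'_t$ for all $t$. Applying Theorem~\ref{thm:cone}(1) to a minimal $S$-free complex quasi-isomorphic to $\FF\otimes_RU_q$, we get $\beta^S(\FF\otimes_RU_q)\in\Pu^{c'}$. The intersection of $\Pu^{c'}$ with a finite-dimensional coordinate subspace is a rational polyhedral cone. So Lemma~\ref{lem:ulrich}(2) gives $\beta(\FF)\in\Pu^{c'}$, as required.

For the second assertion we return to the original ring, and we may assume that $\kk$ is algebraically closed. By Theorem~\ref{thm:cone}(1), it suffices to show that $\BB^c(S)\subseteq\BB^c(R)$, and to apply this to $\hc$ as well. Let $\FF$ be a free complex over $S$ that is compatible with $c$. The complex $\FF\otimes_SR$ has the same Betti table. If $R$ is Cohen--Macaulay, then $R$ is free over $S$, so $\FF\otimes_SR$ is compatible with $c$.

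Suppose instead that $c_i<\infty$ for $i\gg0$. By the theorem of \cite{MS}, a general $\mathrm{GL}_{n+1}$-translate of a coherent sheaf on $\PP^n$ is Tor-independent of any given coherent sheaf. After a change of coordinates in $\FF$, we may thus assume that every $\HH_i\widetilde\FF$ is Tor-independent of $f_*\cO_X$. Then $\HH_i(\FF\otimes_SR)$ sheafifies to $f^*\HH_i\widetilde\FF$, and so has codimension at least $\min\{c_i,n+1\}$. The indices with $c_i=\infty$ form an initial segment of $\ZZ$, and there $\FF_i=0$. So $\FF\otimes_SR$ is compatible with $c$.
\end{proof}

\begin{thebibliography}{IMW22}

\bibitem[AC]{AC} C.~Anghel and F.~Chindea, \emph{Boij--S\"oderberg and Harder--Narasimhan polygons of vector bundles on projective space}, arXiv:2611.15790.

\bibitem[BS08]{BS1} M.~Boij and J.~S\"oderberg, \emph{Graded Betti numbers of Cohen--Macaulay modules and the multiplicity conjecture}, J. Lond. Math. Soc. (2) \textbf{78} (2008), 85--106.

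\bibitem[BS12]{BS2} M.~Boij and J.~S\"oderberg, \emph{Betti numbers of graded modules and the multiplicity conjecture in the non-Cohen--Macaulay case}, Algebra Number Theory \textbf{6} (2012), 437--454.

\bibitem[EE]{EE} D.~Eisenbud and D.~Erman, \emph{Categorified duality in Boij--S\"oderberg theory and invariants of free complexes}, J. Eur. Math. Soc. \textbf{19} (2017), 2657--2695; arXiv:1205.0449.

\bibitem[EFW]{EFW} D.~Eisenbud, G.~Fl{\o}ystad and J.~Weyman, \emph{The existence of equivariant pure free resolutions}, Ann. Inst. Fourier \textbf{61} (2011), 905--926.

\bibitem[ES]{ES} D.~Eisenbud and F.-O.~Schreyer, \emph{Betti numbers of graded modules and cohomology of vector bundles}, J. Amer. Math. Soc. \textbf{22} (2009), 859--888.

\bibitem[IMW22]{IMW0} S.~B.~Iyengar, L.~Ma and M.~E.~Walker, \emph{Multiplicities and Betti numbers in local algebra via lim Ulrich points}, Algebra Number Theory \textbf{16} (2022), 1213--1257.

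\bibitem[IMW23]{IMW} S.~B.~Iyengar, L.~Ma and M.~E.~Walker, \emph{Lim Ulrich sequences and Boij--S\"oderberg cones}, Forum Math. Sigma \textbf{11} (2023); arXiv:2209.03498.

\bibitem[La]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, Berlin, 2004.

\bibitem[Ma]{Ma} L.~Ma, \emph{Lim Ulrich sequences and Lech's conjecture}, Invent. Math. \textbf{231} (2023), 407--429.

\bibitem[MS]{MS} E.~Miller and D.~E.~Speyer, \emph{A Kleiman--Bertini theorem for sheaf tensor products}, J. Algebraic Geom. \textbf{17} (2008), 335--340.

\bibitem[PS]{PS} C.~Peskine and L.~Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{42} (1973), 47--119.

\end{thebibliography}
\end{document}
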